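\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Kb}{\mathrm K^{\mathrm b}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
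\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\GSpec}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oh}{\overline h}
\newcommand{\tw}{\mathsf t}

\title{Unbounded global-dimension spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck asked whether global dimension is bounded on the derived-equivalence
class of a finite-dimensional algebra of finite global dimension. We show that
it is not. Over any field that is not algebraic over a finite field, we
construct an algebra with $18$ simple modules and global dimension $7$ which is
derived equivalent to an algebra of global dimension $d$ for every $d\geq7$.
Moreover, each half-line $\{d,d+1,\ldots\}$ with $d\geq7$ is the exact
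global-dimension spectrum of a connected algebra.

The proof combines silting reduction with an infinite family of pairwise
orthogonal spherical objects permuted by one autoequivalence. As an
application, we obtain a smooth projective scheme whose derived category has
unbounded dimension spectrum, which answers a question of Orlov.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

By Rickard's theorem \cite{Rickard}, the algebras derived equivalent to a
finite-dimensional algebra $A$ are the endomorphism algebras of its tilting
complexes. If $A$ has finite global dimension, then so do all of them, and the
change in global dimension is bounded by the length of the tilting complex
\cite[12.5]{GabrielRoiter}. Tilting complexes can be arbitrarily long, so this
gives no bound on the \emph{global-dimension spectrum}
\[
 \GSpec(A):=\{\gldim B\mid B\text{ is derived equivalent to }A\}.
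\]
The following question of Kalck appears in \cite[Question~13.41]{Atlas} and in
\cite[Problem~2]{ChangTang}.

\begin{problem}
\label{prob:bounded}
Is $\GSpec(A)$ bounded for every finite-dimensional algebra $A$ of finite
global dimension?
\end{problem}

The answer is positive for piecewise hereditary algebras \cite{HRS,Ladkani}.
It is also positive for gentle algebras, whose derived classes contain finitely
many Morita classes \cite{SchroerZimmermann}. Chang and Tang \cite{ChangTang}
computed the spectrum of every gentle algebra of finite global dimension. It is
either a finite interval or a set $\{2g,2g+2,\ldots,4g\}$, and the second case
answers Kalck's companion question on gaps. Kong, Liu and Shen \cite{KLS}
disproved a specific bound proposed by Kalck for weighted projective lines.
Infinite families of derived-equivalent algebras were constructed in
\cite{ChenPanXi,RickardBlock}, but global dimension is constant in those
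families. We know of no earlier example of an infinite spectrum.

Our first theorem answers Problem~\ref{prob:bounded} in the negative. Let $k$
be a field. For $q\in k^\times$ and $a\geq0$, put $[a]=1+q+\cdots+q^{a-1}$, and
let
\[
 \ell(q):=\inf\{a\geq1\mid [a]=0\}\in\{2,3,\ldots,\infty\}.
\]
If $k$ is not algebraic over a finite field, then $\ell(q)=\infty$ for some
$q$. One may take $q=1$ in characteristic zero, and $q$ transcendental over the
prime field otherwise.

\begin{theorem}
\label{thm:main}
For every field $k$ and every $q\in k^\times$, there is an explicit connected
$k$-algebra $\Gamma_q$ of dimension $876$, with $18$ simple modules and global
dimension $7$, such that
\[
 \GSpec(\Gamma_q)\supseteq\{d\in\ZZ\mid 7\leq d\leq 2\ell(q)+5\}.
\]
In particular, if $\ell(q)=\infty$, then every integer $d\geq7$ is the global
dimension of an algebra derived equivalent to $\Gamma_q$.
\end{theorem}

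A small modification gives infinite spectra that can be determined exactly.

\begin{theorem}
\label{thm:half-lines}
Suppose that $k$ is not algebraic over a finite field. For every $d\geq7$,
there is a connected finite-dimensional $k$-algebra $C_d$ with
\[
 \GSpec(C_d)=\{d,d+1,d+2,\ldots\}.
\]
\end{theorem}

Both results rest on a general construction, which converts the amplitude of
an autoequivalence into a global dimension. For objects $X,Y$ of a triangulated
category, put
\[
 h(X,Y):=\sup\{j\in\ZZ\mid\Hom(X,Y[j])\neq0\}.
\]
We write $\nu$ for the Serre functor.

\begin{theorem}
\label{thm:transfer}
Let $A$ be a finite-dimensional algebra of finite global dimension, and let $M$
be a finite-dimensional $A$-bimodule such that $\theta=-\Lotimes_AM$ is an
autoequivalence of $\Db(A)$. Let
\[
 \Gamma(A,M)=\begin{pmatrix}A&0&M\\ A&A&M\\ 0&A&A\end{pmatrix}
\]
be the algebra defined in \eqref{eq:Gamma}. It has finite global dimension.
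For every tilting object $U\in\Db(A)$ with $h(U,\theta U)\leq2$, there is a
tilting complex $T_U$ over $\Gamma(A,M)$ such that
\[
 \gldim\End(T_U)=\max\{\gldim A,\ 3+h(\nu\theta U,U)\}.
\]
For $U=A$ one may take $T_U=\Gamma(A,M)$.
\end{theorem}

The hypothesis on $U$ limits the amplitude of $\theta$ in one direction, while
the formula measures it in the other. To separate the two, we construct an
algebra $A_q$ with six simple modules, an autoequivalence $\theta$, and
$3$-spherical objects $S_i$, $i\in\ZZ$, with $\theta S_i=S_{i+1}$. When
$\ell(q)=\infty$ these objects are pairwise orthogonal, so their spherical
twists $\tw_i$ commute. For $\Phi=\tw_0^{n}\tw_1^{n-1}\cdots\tw_{n-1}$ we
obtain
\[
 \Phi^{-1}\theta\Phi\cong\tw_0^{-n}\,\tw_1\tw_2\cdots\tw_n\,\theta.
\]
The $n$ positive twists act along different objects, and their amplitudes do
not accumulate. The $n$ negative twists act along the same object, and their
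amplitudes add. Thus $U=\Phi A_q$ satisfies the hypothesis of
Theorem~\ref{thm:transfer} for all $n$, and the resulting global dimension
grows linearly in $n$.

Our main tools are the silting reduction of Iyama and Yang \cite{IyamaYang} and
the twists of Seidel and Thomas \cite{SeidelThomas}. Measuring global dimension
by comparing a silting object with its Serre twist is a known device; see, for
example, \cite{HaniharaIyama}. The objects $S_i$ are modelled on the
finite-dimensional simple $\mathfrak{sl}_2$-modules, as explained in
Remark~\ref{rem:sl2}.

Theorem~\ref{thm:main} also has a geometric consequence. The \emph{dimension
spectrum} of a triangulated category is the set of generation times of its
strong generators. Orlov asked whether this set is bounded for the derived
category of a smooth quasi-projective scheme
\cite[Question~12]{OrlovSpectrum}.

\begin{corollary}
\label{cor:Orlov}
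If $k$ is not algebraic over a finite field, then there is a smooth projective
$k$-scheme $V$ such that the dimension spectrum of $\Db(\coh V)$ is unbounded.
\end{corollary}

We do not settle Problem~\ref{prob:bounded} over algebraic extensions of a
finite field. Over an infinite such field, $\ell(q)$ is finite but unbounded,
so Theorem~\ref{thm:main} still excludes any bound on $\GSpec(A)$ in terms of
$\dim_kA$.

Section~\ref{sec:reduction} treats silting reduction along a subcategory
preserved by the Serre functor, and Section~\ref{sec:cyclic} deduces
Theorem~\ref{thm:transfer}. The algebra $A_q$ and its spherical objects are
constructed in Section~\ref{sec:spherical}. The remaining results are proved in
Section~\ref{sec:spectra}.

We use right modules and compose quiver paths from left to right. All
categories, functors and bimodules are $k$-linear, and $D=\Hom_k(-,k)$. For a
finite-dimensional algebra $B$ of finite global dimension, $\Db(B)$ is the
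bounded derived category of finite-dimensional modules. We identify it with
$\Kb(\proj B)$. Its Serre functor $\nu=\nu_B=D\RHom_B(-,B)$ commutes with
triangle equivalences up to isomorphism.

\section{Silting reduction and the Serre functor}
\label{sec:reduction}

\subsection{Top degrees of morphisms}

We have $h(X[a],Y[b])=h(X,Y)+a-b$. In either variable, the value of $h$ on the
middle term of a triangle is at most the larger of its values on the outer
terms.

An object $U$ is \emph{presilting} if $h(U,U)\leq0$, and \emph{silting} if
moreover $\thick U$ is the whole category. A silting object is \emph{tilting}
if $\Hom(U,U[j])=0$ for $j<0$ as well. A presilting object defines a bounded
co-$t$-structure on $\thick U$ \cite[Proposition~2.8]{IyamaYang}. Explicitly,
let $\mathcal U_{\leq a}$ and $\mathcal U_{\geq a}$ be the extension closures
of the subcategories $\add U[j]$ with $j\leq a$ and with $j\geq a$,
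respectively. For $Z\in\thick U$,
\begin{equation}
\label{eq:weights}
 h(Z,U)\leq a\iff Z\in\mathcal U_{\leq a},
 \qquad
 h(U,Z)\leq a\iff Z\in\mathcal U_{\geq-a},
\end{equation}
and there is a triangle
\begin{equation}
\label{eq:weight-triangle}
 Z'\to Z\to Z''\to Z'[1],
 \qquad Z'\in\mathcal U_{\leq0},\quad Z''\in\mathcal U_{\geq1}.
\end{equation}

\begin{lemma}
\label{lem:h}
Let $B$ be a finite-dimensional algebra of finite global dimension, and let
$X,Y,U\in\Db(B)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item If $U$ is presilting and $X$ or $Y$ lies in $\thick U$, then
\[
 h(X,Y)\leq h(X,U)+h(U,Y).
\]
\item A silting object $U$ is tilting if and only if $h(U,\nu U)\leq0$. In that
case $\gldim\End(U)=h(\nu U,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by applying \eqref{eq:weights} to whichever of $X,Y$ lies in
$\thick U$. The first assertion of (ii) is Serre duality. For the second,
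Rickard's theorem reduces us to $U=B$. Since the global dimension is finite, it
equals the projective dimension of $DB$, which is $h(DB,B)$.
\end{proof}

\subsection{Lifting to tilting objects}

Let $\Gamma$ be a finite-dimensional algebra of finite global dimension, and
let $P$ be a nonzero finitely generated projective $\Gamma$-module. Put
\[
 \cT=\Db(\Gamma),\qquad \cP=\thick P,\qquad \oT=\cT/\cP.
\]
We write $\oh$ for the function $h$ computed in $\oT$. By
\cite[Theorem~3.1]{IyamaYang}, every object is isomorphic in $\oT$ to an object
$W$ satisfying
\begin{equation}
\label{eq:representative}
 h(W,P)\leq0,\qquad h(P,W)\leq0.
\end{equation}
The hypotheses of that theorem hold because $\cT$ is Hom-finite and $\add P$ is
contained in a silting subcategory. The next lemma is also due to Iyama and
Yang. We include its short proof.

\begin{lemma}
\label{lem:comparison}
If $h(X,P)\leq0$ and $h(P,Y)\leq0$, then the natural map
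$\Hom_{\cT}(X,Y[j])\to\Hom_{\oT}(X,Y[j])$ is bijective for every $j>0$.
\end{lemma}

\begin{proof}
For $Z\in\cP$, take the triangle \eqref{eq:weight-triangle} with $U=P$. Then
\[
 \Hom(X,Z'')=0,\qquad \Hom(Z',Y[j])=\Hom(Z',Y[j+1])=0.
\]
Every morphism $X\to Z$ therefore factors through $Z'$, and every composite
$X\to Z\to Y[j]$ vanishes. This proves injectivity.

A morphism $X\to Y[j]$ in $\oT$ has the form $s^{-1}f$, where $f\colon X\to Y'$
and $Y[j]\xrightarrow{s}Y'\to Z\to Y[j+1]$ is a triangle with $Z\in\cP$. The
composite $X\to Y'\to Z$ factors through some $u\colon X\to Z'$, and $Z'\to Z$
lifts to some $v\colon Z'\to Y'$. Thus $f-vu$ factors through $s$. Since $vu$
vanishes in $\oT$, this proves surjectivity.
\end{proof}

\begin{proposition}
\label{prop:lifting}
Assume that $\nu\cP=\cP$. Let $W$ satisfy \eqref{eq:representative}, and
suppose that $W$ is silting in $\oT$ with $\oh(W,\nu W)\leq0$. Then
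$T=P\oplus W$ is tilting in $\cT$, and
\[
 \gldim\End(T)=\max\{h(\nu P,P),\ \oh(\nu W,W)\}.
\]
\end{proposition}

\begin{proof}
Both $h(T,P)$ and $h(P,T)$ are at most zero, so $T$ is presilting by
Lemma~\ref{lem:comparison}. The subcategory $\thick T$ contains $\cP$, and its
image generates $\oT$. Hence $T$ is silting.

Since $\nu^{-1}P\in\cP$ and $h(\nu^{-1}P,P)=h(P,\nu P)=0$,
Lemma~\ref{lem:h}(i) gives
\[
 h(P,\nu T)=h(\nu^{-1}P,T)\leq h(\nu^{-1}P,P)+h(P,T)\leq0.
\]
Lemma~\ref{lem:comparison} now applies to the pair $(T,\nu T)$ and yields
$h(T,\nu T)\leq0$. Thus $T$ is tilting.

Put $g=h(\nu P,P)$. In the same way,
\[
 h(\nu T,P)=h(T,\nu^{-1}P)\leq h(T,P)+h(P,\nu^{-1}P)\leq g.
\]
By Lemma~\ref{lem:comparison} for the pair $(\nu T[-g],T)$, we have
$\Hom_{\cT}(\nu T,T[j])\cong\Hom_{\oT}(\nu W,W[j])$ for all $j>g$. Also
$h(\nu T,T)\geq g$, because $P$ is a summand of $T$. The formula follows from
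Lemma~\ref{lem:h}(ii).
\end{proof}

\section{A cyclic algebra attached to a bimodule}
\label{sec:cyclic}

In this section $A$, $M$ and $\theta$ are as in Theorem~\ref{thm:transfer}.

\subsection{The construction}

For $d\geq3$, consider the cyclic quiver with vertices $\ZZ/d$ and arrows
$i\to i-1$. Let $N_d$ be the quotient of its path algebra by all paths of
length two except $1\to0\to d-1$. For $d=3$, denote the arrows by
$\alpha\colon1\to0$, $\beta\colon2\to1$ and $\gamma\colon0\to2$. Then $N_3$ has
basis $e_0,e_1,e_2,\alpha,\beta,\gamma,\alpha\gamma$. Define
\begin{equation}
\label{eq:Gamma}
 \Gamma=\Gamma(A,M):=
 \bigl(A\otimes\langle e_0,e_1,e_2,\alpha,\beta\rangle\bigr)\oplus
 \bigl(M\otimes\langle\gamma,\alpha\gamma\rangle\bigr).
\end{equation}
Here brackets denote linear spans, and $\Gamma$ is a subalgebra of
$(A\ltimes M)\otimes_kN_3$, where $A\ltimes M$ is the trivial extension. The
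matrix in Theorem~\ref{thm:transfer} lists the spaces $e_i\Gamma e_j$ for
$0\leq i,j\leq2$. Its off-diagonal part is a nilpotent ideal with quotient
$A\times A\times A$.

An object $Y\in\Db(\Gamma)$ has three \emph{components} $Ye_i\in\Db(A)$. The
functor $Y\mapsto Ye_i$ has left and right adjoints
\[
 p_i=-\Lotimes_Ae_i\Gamma,\qquad r_i=\RHom_A(\Gamma e_i,-).
\]
Let $s_i\colon\Db(A)\to\Db(\Gamma)$ be restriction along the $i$th diagonal
projection $\Gamma\to A$. The components of $p_iX$ and $r_iX$ are
\[
\begin{array}{lll}
 p_0X=(X,0,\theta X),& p_1X=(X,X,\theta X),& p_2X=(0,X,X),\\[2pt]
 r_0X=(X,X,0),& r_1X=(0,X,X),& r_2X=(\theta^{-1}X,\theta^{-1}X,X).
\end{array}
\]
We use the notation of Section~\ref{sec:reduction} with
$P=e_1\Gamma\oplus e_2\Gamma$. Thus $\cP$ is generated by the images of $p_1$
and $p_2$.

\begin{lemma}
\label{lem:cyclic}
The algebra $\Gamma$ has finite global dimension, $\nu\cP=\cP$, and
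$h(\nu P,P)=\gldim A$. For $X\in\Db(A)$, there is a triangle
\begin{equation}
\label{eq:basic-triangle}
 p_0\theta X[2]\to p_0X\to s_0X\to p_0\theta X[3]
\end{equation}
in $\oT$, and an isomorphism $\nu p_0X\cong p_0\nu_A\theta X[3]$ in $\oT$.
\end{lemma}

\begin{proof}
The multiplication in \eqref{eq:Gamma} gives exact sequences of
$A$-$\Gamma$-bimodules
\begin{align*}
 0\to s_2M\to e_0\Gamma\to s_0A\to0,&&
 0\to e_0\Gamma\xrightarrow{\alpha}e_1\Gamma\to s_1A\to0,\\
 0\to s_1A\to e_2\Gamma\to s_2A\to0,&&
 0\to s_2M\to e_1\Gamma\to r_0A\to0.
\end{align*}
Since $\Gamma e_0$ is a projective right $A$-module, $r_0X\cong X\Lotimes_Ar_0A$.
Tensoring with $X$ therefore gives triangles
\begin{equation}
\label{eq:four-triangles}
\begin{aligned}
 &s_2\theta X\to p_0X\to s_0X,&\qquad&p_0X\to p_1X\to s_1X,\\
 &s_1X\to p_2X\to s_2X,&&s_2\theta X\to p_1X\to r_0X.
\end{aligned}
\end{equation}
All $p_iX$ are perfect. The triangles show successively that all $s_1X$, all
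$s_2X$ and all $s_0X$ are perfect. These include the simple $\Gamma$-modules,
so $\gldim\Gamma<\infty$.

The adjunction units $p_2X\to r_1X$ and $p_1X\to r_2\theta X$ are isomorphisms.
Indeed, each nonzero component is either an identity or the unit
$X\to\RHom_A(M,X\Lotimes_AM)$. Adjunction and Serre duality give
$\nu p_i\cong r_i\nu_A$. Hence
\[
 \nu p_1X\cong p_2\nu_AX,\qquad \nu p_2X\cong p_1\theta^{-1}\nu_AX,
\]
and $\nu\cP=\cP$. As $Pe_2=M\oplus A$ and $Pe_1=A^2$, we also obtain
\[
 \RHom_\Gamma(\nu P,P)\cong\RHom_A(DA,M\oplus A)\oplus\RHom_A(DA,M^2).
\]
Since $M$ is a module, the top degree of this complex is $\gldim A$.

In $\oT$, the second and third triangles of \eqref{eq:four-triangles} give
$s_2X\cong s_1X[1]\cong p_0X[2]$. The first triangle then becomes
\eqref{eq:basic-triangle}, and the fourth gives $r_0X\cong p_0\theta X[3]$. The
last assertion follows from $\nu p_0\cong r_0\nu_A$.
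\end{proof}

\subsection{Morphisms in the quotient}

\begin{lemma}
\label{lem:quotient-h}
Let $U\in\Db(A)$ be tilting with $h(U,\theta U)\leq2$. Let $X,Y\in\Db(A)$ be
nonzero objects, at least one of which is $U$. Then $\oh(p_0X,p_0Y)=h(X,Y)$.
\end{lemma}

\begin{proof}
Put $\phi=\theta[2]$ and $d=h(X,Y)$. The value $d$ is an integer because $U$
generates $\Db(A)$. We have $h(U,\phi U)\leq0$, so Lemma~\ref{lem:h}(i) gives
$h(U,\phi^rU)\leq0$ for all $r\geq0$. The same lemma gives
\begin{align*}
 h(U,\phi^rY)&\leq h(U,\phi^rU)+h(\phi^rU,\phi^rY)\leq h(U,Y),\\
 h(X,\phi^rU)&\leq h(X,U)+h(U,\phi^rU)\leq h(X,U).
\end{align*}
In either case $h(X,\phi^rY)\leq d$ for all $r\geq0$.

Every object $s_0Z$ is right orthogonal to $\cP$. Therefore
\begin{equation}
\label{eq:s0}
 \Hom_{\oT}(p_0X,s_0Z)\cong\Hom_{\cT}(p_0X,s_0Z)\cong\Hom_{\Db(A)}(X,Z).
\end{equation}
The triangle \eqref{eq:basic-triangle} for $\phi^rY$ now shows that
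\begin{equation}
\label{eq:descent}
 \oh(p_0X,p_0\phi^rY)\leq\max\{d,\ \oh(p_0X,p_0\phi^{r+1}Y)\}.
\end{equation}
By Lemma~\ref{lem:comparison}, $\oh(p_0A,p_0A)\leq0$. Applying
\eqref{eq:weights} to the silting object $A$, we get
\[
 \oh(p_0X,p_0\phi^rY)\leq h(X,A)+h(A,\phi^rY)\leq h(X,A)+h(A,Y)-2r,
\]
where the last inequality holds because $M$ is a module. The right-hand side is
at most $d$ for large $r$. Descending induction in \eqref{eq:descent} gives
$\oh(p_0X,p_0\phi^rY)\leq d$ for all $r\geq0$.

The case $r=0$ is the required upper bound. The case $r=1$, together with
\eqref{eq:basic-triangle} and \eqref{eq:s0}, shows that
$\Hom_{\oT}(p_0X,p_0Y[d])$ surjects onto $\Hom(X,Y[d])\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Lemma~\ref{lem:cyclic}, $\Gamma$ has finite global dimension and $\nu$
induces an autoequivalence of $\oT$. The object $p_0U$ generates $\oT$, since
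$p_0A$ does. It is therefore silting by Lemma~\ref{lem:quotient-h}.
Lemmas~\ref{lem:h}, \ref{lem:cyclic} and~\ref{lem:quotient-h} give
\begin{align*}
 \oh(p_0U,\nu p_0U)&=h(U,\nu_A\theta U)-3
   \leq h(U,\theta U)+h(\theta U,\nu_A\theta U)-3<0,\\
 \oh(\nu p_0U,p_0U)&=h(\nu_A\theta U,U)+3.
\end{align*}
Choose $W$ satisfying \eqref{eq:representative} with $W\cong p_0U$ in $\oT$.
For $U=A$, take $W=e_0\Gamma$. Proposition~\ref{prop:lifting} shows that
$T_U=P\oplus W$ has the stated properties.
\end{proof}

\begin{example}
Let $A=k\times k$, and let $\theta$ exchange the two simple modules $X_1,X_2$.
The tilting object $U=X_1\oplus X_2[m]$ has
$h(U,\theta U)=h(\nu\theta U,U)=|m|$. Theorem~\ref{thm:transfer} produces the
global dimensions $3,4,5$. Here $\Gamma(A,M)$ is a gentle Nakayama algebra with
AAG invariant $[(2,6),(4,0)]$, and its full spectrum is $\{3,4,5,6\}$ by
\cite[Theorem~1.3]{ChangTang}.
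\end{example}

\section{Orthogonal spherical objects}
\label{sec:spherical}

Fix $q\in k^\times$ and put $\ell=\ell(q)$.

\subsection{An algebra with six simple modules}

Let $R$ be generated by $x_1,x_2,y_1,y_2$ and a central element $z$, subject to
\[
 y_ix_i=q\,x_iy_i+z\qquad(i=1,2)
\]
and to the condition that $x_1,y_1$ commute with $x_2,y_2$. This is the tensor
product over $k[z]$ of two homogenised $q$-Weyl algebras. In multi-index
notation, the monomials $x^\lambda y^\mu z^m$ form a basis of $R$. So do the
monomials $y^\mu x^\lambda z^m$, since $q\neq0$.

We give $R$ two gradings. The generators $x_i,y_i,z$ have \emph{levels} $0,1,1$
and \emph{weights} $1,-1,0$, respectively. Let $R_b$ be the part of level $b$,
and let $R_{b,a}\subseteq R_b$ be its part of weight $a$. Then
$R_0=k[x_1,x_2]$. As a left and as a right $R_0$-module, $R_b$ is free on the
monomials $y^\mu z^m$ with $|\mu|+m=b$. Consider the noetherian algebra
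\[
 E=\begin{pmatrix}R_0&R_1&R_2\\0&R_0&R_1\\0&0&R_0\end{pmatrix},
\]
graded by weight, with diagonal idempotents $\epsilon_0,\epsilon_1,\epsilon_2$.

Let $\cX$ be the Serre quotient of the category of finitely generated graded
$E$-modules by the finite-dimensional ones. The weight shift, defined by
$F(1)_a=F_{a+1}$, is an autoequivalence of $\cX$. An object $F\in\cX$ has three
\emph{components} $F\epsilon_b$, which we regard as coherent sheaves on
$\PP^1=\operatorname{Proj}R_0$. Let $L_b\in\cX$ be the image of $\epsilon_bE$.
The above basis of $R_{c-b}$ gives
\begin{equation}
\label{eq:components}
 L_b(a)\epsilon_c\cong\bigoplus_{j=0}^{c-b}\cO(a+j)^{j+1}.
\end{equation}
The summand with $j=0$ is generated by $z^{c-b}$.

The functor $F\mapsto F\epsilon_b$ and its left adjoint
$-\otimes_{R_0}\epsilon_bE$ are exact and preserve finite-dimensional modules.
They induce an adjunction between $\Db(\coh\PP^1)$ and $\Db(\cX)$. Hence, for
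$F\in\cX$,
\begin{equation}
\label{eq:Ext}
 \Ext^j_{\cX}(L_b(a),F)\cong H^j(\PP^1,F\epsilon_b(-a)).
\end{equation}
In particular, $\Hom(L_c(a'),L_b(a))=R_{c-b,a-a'}$, acting by left
multiplication. Put
\[
 G=\bigoplus_{b=0}^2\bigl(L_b\oplus L_b(1)\bigr),\qquad
 A_q=\End(G),\qquad M_q=\Hom(G,G(1)).
\]
The weight shift identifies $\End(G(1))$ with $A_q$, so $M_q$ is an
$A_q$-bimodule. For $a\geq-1$ we have
$\dim R_{b,a}=\sum_{j=0}^b(j+1)(a+j+1)$. Summing over the pairs of summands of
$G$ gives
\begin{equation}
\label{eq:dimensions}
\begin{aligned}
 \dim A_q&=3\cdot4+2\cdot20+56=108,\\
 \dim M_q&=3\cdot8+2\cdot32+80=168.
\end{aligned}
\end{equation}

\begin{proposition}
\label{prop:A}
The algebra $A_q$ is connected, its semisimple quotient is $k^6$, and
$\gldim A_q\leq3$. There is an equivalence $\Db(A_q)\simeq\Db(\cX)$ sending
$A_q$ to $G$, under which $\theta=-\Lotimes_{A_q}M_q$ corresponds to the weight
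shift $(1)$.
\end{proposition}

\begin{proof}
Write $A=A_q$ and $M=M_q$. In the list $L_2,L_2(1),L_1,L_1(1),L_0,L_0(1)$, each
object has endomorphism algebra $k$, admits nonzero maps to its successor, and
admits none to earlier objects. Thus $A$ is connected with an acyclic quiver,
and its semisimple quotient is $k^6$. In particular, $\gldim A<\infty$.

\smallskip
\noindent\emph{The equivalence.}
By \eqref{eq:components} and \eqref{eq:Ext},
\begin{equation}
\label{eq:h-L}
 h(L_b(a),G)\leq1\ \text{ for all }a,\qquad
 h(L_b(a),G)\leq0\ \text{ for }a\leq1.
\end{equation}
In particular, $\Ext^{j}(G,G)=\Ext^{j}(G,G(1))=0$ for $j>0$. Since
$\cO\oplus\cO(1)$ generates $\Db(\coh\PP^1)$, the subcategory $\thick G$
contains every object induced from $\PP^1$. If $F\in\Db(\cX)$ has zero
components in the indices less than $b$, then the cone of the counit
$F\epsilon_b\otimes_{R_0}\epsilon_bE\to F$ has zero components in the indices
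at most $b$. After three steps we obtain $\thick G=\Db(\cX)$. Hence $G$ is
tilting, and $-\otimes_AG\colon\Kb(\proj A)\to\Db(\cX)$ is an equivalence.

Choose a bounded resolution $Q\to M$ by finite-dimensional bimodules that are
projective as right modules. The evaluation map $Q\otimes_AG\to G(1)$ commutes
with the left actions of $A$. It is a quasi-isomorphism, as one sees by applying
$\RHom(G,-)$. This gives natural isomorphisms
$(X\otimes_AQ)\otimes_AG\cong(X\otimes_AG)(1)$ for $X\in\Kb(\proj A)$, and
identifies $\theta$ with $(1)$.

\smallskip
\noindent\emph{The global dimension.}
Let $\Sigma_b$ be the quotient of $L_b$ whose only nonzero component is
$\Sigma_b\epsilon_b=\cO$. By \eqref{eq:Ext}, the six simple $A$-modules
correspond to the objects $\Sigma_b$ and $\Sigma_b(-1)[1]$. By
\eqref{eq:components}, the kernel of $L_b(a)\to\Sigma_b(a)$ is filtered by
objects $\Sigma_c(a+j)$ with $c>b$ and $0\leq j\leq c-b$. Note that $a<b$
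implies $a+j<c$. Descending induction on $b$, using \eqref{eq:h-L}, now gives
\[
 h(\Sigma_b(a),G)\leq3-b\ \text{ for all }a,\qquad
 h(\Sigma_b(a),G)\leq2-b\ \text{ for }a<b.
\]
Thus every simple module has projective dimension at most three.
\end{proof}

From now on we write $A=A_q$, and we identify $\Db(A)$ with $\Db(\cX)$ and $A$
with $G$.

\subsection{The spherical objects}

The right $R$-module $R/(y_1R+y_2R)$ has basis $x^\lambda z^m$. Its parts of
levels $0,1,2$ form a graded $E$-module. Let $S\in\cX$ be its image, and put
\[
 S_i:=S(i)=\theta^iS\qquad(i\in\ZZ).
\]
All three components of $S_i$ are $\cO(i)$. Since $R$ is a free left
$k[y_1,y_2]$-module, the Koszul complex of left multiplication by $y_1,y_2$
gives an exact sequence
\[
 0\to L_2(2)\to L_1(1)^2\to L_0\to S\to0.
\]
By \eqref{eq:Ext}, there is a spectral sequence, natural in $F\in\cX$,
\begin{equation}
\label{eq:spectral}
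 \mathrm E_1^{p,j}=H^j(\PP^1,F\epsilon_p(-p))^{\binom2p}
 \ \Longrightarrow\ \Ext^{p+j}(S,F).
\end{equation}
For $F=L_b(a)$ and $F=S_i$, the components come from free $R_0$-modules. The
row $j=0$ then consists of weight spaces of $F$, with the Koszul differential
given by right multiplication by $y_1,y_2$.

\begin{lemma}
\label{lem:Serre-S}
There is an isomorphism $\nu S\cong S[3]$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:spectral} to $F=L_b(a)$ with $a\in\{0,1\}$. The row $j=0$ is
\[
 R_{-b,a}\to R_{1-b,a-1}^2\to R_{2-b,a-2}.
\]
Since $R$ is a free right $k[y_1,y_2]$-module, this is a bihomogeneous part of
the Koszul resolution of $R/(Ry_1+Ry_2)$. That module has basis $x^\lambda z^m$
and vanishes in the negative weight $a-2$. The row is therefore acyclic.

By \eqref{eq:components}, the row $j=1$ vanishes for $a=1$. For $a=0$, its only
nonzero term is $\mathrm E_1^{2,1}=H^1(\PP^1,\cO(-2))=k$, which comes from the
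summand generated by $z^{2-b}$. Consequently,
\[
 \RHom(S,L_b(1))=0,\qquad \RHom(S,L_b)\cong k[-3],
\]
and the two maps $z\colon L_{b+1}\to L_b$ induce isomorphisms on $\Ext^3(S,-)$.

By Serre duality, $\nu S[-3]$ is an $A$-module which vanishes at the three
vertices $L_b(1)$, is one-dimensional at the three vertices $L_b$, and on which
both maps $z$ act bijectively. By \eqref{eq:Ext}, $S$ is a module with the same
properties.

These properties determine the module. Indeed, $\Hom(L_c,L_b)=R_{c-b,0}$ is
spanned by monomials $z^my^\mu x^\lambda$ with $|\mu|=|\lambda|$. If
$\lambda\neq0$, such a monomial factors through one of the maps
$x_i\colon L_c\to L_c(1)$, and so acts as zero. The only remaining monomial is
$z^{c-b}$. Hence $\nu S[-3]\cong S$.
\end{proof}

\begin{proposition}
\label{prop:spherical}
The objects $S_i$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
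\item Each $S_i$ is $3$-spherical, that is, $\nu S_i\cong S_i[3]$ and
$\RHom(S_i,S_i)\cong k\oplus k[-3]$.
\item $\RHom(S_i,S_j)=0$ whenever $0<|i-j|<\ell$.
\item The complexes $\RHom(A,S_i)$ and $\RHom(S_i,A)$ are nonzero. For $i\geq0$
their cohomology is concentrated in degrees $0$ and $3$, respectively. For
$i<0$ it is concentrated in degrees $1$ and $2$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
For $F=S$, the only nonzero terms of \eqref{eq:spectral} are
$\mathrm E_1^{0,0}=k$ and $\mathrm E_1^{2,1}=k$. Together with
Lemma~\ref{lem:Serre-S}, this proves (i).

For (ii), the weight shift and Serre duality reduce us to proving
$\RHom(S,S_i)=0$ for $1\leq i<\ell$. For $F=S_i$, the row $j=1$ of
\eqref{eq:spectral} vanishes, because $i-2\geq-1$. Induction on $a$ gives
$y_rx_r^a=q^ax_r^ay_r+[a]x_r^{a-1}z$ for $r=1,2$. Thus, in $R/(y_1R+y_2R)$,
\[
 x^\lambda z^m\cdot y_r
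   =-q^{-\lambda_r}[\lambda_r]\,x^{\lambda-\mathbf e_r}z^{m+1},
\]
where $\mathbf e_1,\mathbf e_2$ are the unit vectors. It follows that the row
$j=0$ is the direct sum, over all $\lambda$ with $|\lambda|=i$, of subcomplexes
\[
 kx^\lambda\to kx^{\lambda-\mathbf e_1}z\oplus kx^{\lambda-\mathbf e_2}z
 \to kx^{\lambda-\mathbf e_1-\mathbf e_2}z^2,
\]
in which monomials with a negative exponent are omitted. This subcomplex is
$K_{\lambda_1}\otimes K_{\lambda_2}$, where $K_0=k$ and, for $a>0$, $K_a$ is the
complex $k\to k$ with differential $-q^{-a}[a]$. At least one $\lambda_r$
satisfies $1\leq\lambda_r<\ell$, and then $K_{\lambda_r}$ is acyclic. This
proves (ii).

Finally, \eqref{eq:Ext} gives
$\Ext^j(G,S_i)\cong H^j(\PP^1,\cO(i)\oplus\cO(i-1))^3$. This and Serre duality
prove (iii).
\end{proof}

\begin{corollary}
\label{cor:initial}
We have $h(A,\theta A)=0$ and $h(\nu\theta A,A)=4$.
\end{corollary}

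\begin{proof}
The first equality holds because $\theta A=M_q$ is a nonzero module. By
Lemma~\ref{lem:h}, Proposition~\ref{prop:A} and \eqref{eq:h-L},
\[
 h(\nu\theta A,A)\leq h(\nu\theta A,\theta A)+h(\theta A,A)\leq3+1.
\]
Conversely, $\nu\theta S_{-1}\cong S_0[3]$. Lemma~\ref{lem:h}(i), applied with
$U=\nu\theta A$, and Proposition~\ref{prop:spherical}(iii) give
\[
 6=h(\nu\theta S_{-1},A)\leq h(S_{-1},A)+h(\nu\theta A,A)=2+h(\nu\theta A,A).
 \qedhere
\]
\end{proof}

\begin{remark}
\label{rem:sl2}
For $q=1$ in characteristic zero, $R/(z-1)$ is the second Weyl algebra. Its
graded modules describe twisted differential operators on $\PP^1$ with variable
twist, as in Beilinson--Bernstein localisation \cite{BB}. The object $S_i$
comes from the line bundle $\cO(i)$, whose sections form a simple
$\mathfrak{sl}_2$-module for $i\geq0$. Parts (i) and (ii) of
Proposition~\ref{prop:spherical} parallel the classical computation of the
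extension groups between these modules. This interpretation is not used in the
proofs.
\end{remark}

\section{Infinite spectra}
\label{sec:spectra}

\subsection{Products of commuting twists}

By \cite[Proposition~2.10]{SeidelThomas}, the spherical object $S_i$ defines an
autoequivalence $\tw_i$ of $\Db(A)$, with triangles
\begin{equation}
\label{eq:twist}
 \RHom(S_i,X)\otimes_kS_i\xrightarrow{\ \mathrm{ev}\ }X\to\tw_iX.
\end{equation}
These triangles give $\tw_iS_i\cong S_i[-2]$ and
$\theta\tw_iX\cong\tw_{i+1}\theta X$. If $0<|i-j|<\ell$, then
$\tw_jS_i\cong S_i$ by Proposition~\ref{prop:spherical}(ii), and therefore
\begin{equation}
\label{eq:commute}
 \RHom(S_i,\tw_jX)\cong\RHom(S_i,X),\qquad \tw_j\tw_iX\cong\tw_i\tw_jX.
\end{equation}
The second isomorphism is obtained by applying $\tw_j$ to \eqref{eq:twist}. We
need these relations only on objects.

\begin{proposition}
\label{prop:twists}
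Let $c\in\{0,1\}$ and $1\leq n<\ell$. Put
\[
 \Phi=\tw_c^{\,n}\,\tw_{c+1}^{\,n-1}\cdots\tw_{c+n-1},\qquad U=\Phi A.
\]
Then $U$ is tilting, $h(U,\theta U)\leq2$, and $h(\nu\theta U,U)=2n+4-c$.
\end{proposition}

\begin{proof}
The object $U$ is tilting because $\Phi$ is an autoequivalence. For $m\geq0$,
put
\[
 Y_m=\tw_c^{-m}\,\tw_{c+1}\tw_{c+2}\cdots\tw_{c+n}\,\theta A.
\]
We have $\theta U\cong\tw_{c+1}^{\,n}\tw_{c+2}^{\,n-1}\cdots\tw_{c+n}\theta A$.
Since $n<\ell$, the twists $\tw_c,\ldots,\tw_{c+n}$ commute by
\eqref{eq:commute}. Hence $\Phi^{-1}\theta U\cong Y_n$, and
\[
 h(U,\theta U)=h(A,Y_n),\qquad h(\nu\theta U,U)=h(\nu Y_n,A).
\]
For $i\geq0$ and $s\in\ZZ$, Proposition~\ref{prop:spherical} gives
\begin{equation}
\label{eq:h-S}
 h(A,S_i[s])=-s,\qquad h(\nu S_i[s],A)=s+6.
\end{equation}
It also shows that $\RHom(S_i,\theta A)\cong\RHom(S_{i-1},A)$ is nonzero, and
is concentrated in degree $3$ for $i\geq1$ and in degree $2$ for $i=0$.

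\smallskip
\noindent\emph{The positive twists.}
Let $c<i\leq c+n$ and $X=\tw_{i+1}\cdots\tw_{c+n}\theta A$. By
\eqref{eq:commute}, $\RHom(S_i,X)\cong\RHom(S_i,\theta A)$ is concentrated in
degree $3$. The cone of $X\to\tw_iX$ is thus a sum of copies of $S_i[-2]$.
Consequently, $Y_0$ is an iterated extension of $\theta A$ and objects
$S_i[-2]$ with $i\geq1$. Corollary~\ref{cor:initial} and \eqref{eq:h-S} give
\[
 h(A,Y_0)\leq2,\qquad h(\nu Y_0,A)\leq4.
\]

\smallskip
\noindent\emph{The negative twists.}
By \eqref{eq:commute}, $\RHom(S_c,Y_0)\cong\RHom(S_c,\theta A)\cong k^r[-2-c]$
for some $r>0$. Applying $\tw_c^{-m}$ to the triangle \eqref{eq:twist} for
$i=c$ and $X=Y_0$, we obtain triangles
\begin{equation}
\label{eq:Y}
 S_c^{\,r}[2m-2-c]\to Y_m\to Y_{m-1}\qquad(m\geq1).
\end{equation}
By \eqref{eq:h-S}, $h(A,S_c[2m-2-c])\leq1$. Induction gives $h(A,Y_m)\leq2$ for
all $m$.

Put $j_m=2m+4-c$, so that $h(\nu S_c[2m-2-c],A)=j_m$. We show by induction that
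$h(\nu Y_m,A)=j_m$ for $m\geq1$. We have $h(\nu Y_{m-1},A)<j_m$: for $m=1$ this
follows from $j_1\geq5$, and for $m>1$ from the induction hypothesis. The
triangle \eqref{eq:Y} therefore gives $h(\nu Y_m,A)\leq j_m$. It also gives a
surjection
\[
 \Hom(\nu Y_m,A[j_m])\longrightarrow\Hom(\nu S_c^{\,r}[2m-2-c],A[j_m]),
\]
because $\Hom(\nu Y_{m-1},A[j_m+1])=0$. The target is nonzero, so
$h(\nu Y_m,A)=j_m$. Taking $m=n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Gamma_q=\Gamma(A_q,M_q)$. By Proposition~\ref{prop:A} and
\eqref{eq:dimensions}, it is connected, has semisimple quotient $k^{18}$, and
has dimension $5\cdot108+2\cdot168=876$. Since $\gldim A_q\leq3$,
Theorem~\ref{thm:transfer} and Corollary~\ref{cor:initial} give
$\gldim\Gamma_q=7$. For the object $U$ of Proposition~\ref{prop:twists}, the
same theorem gives
\[
 \gldim\End(T_U)=2n+7-c.
\]
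For $1\leq n<\ell$ and $c\in\{0,1\}$, these numbers are all the integers $d$
with $8\leq d\leq2\ell+5$.
\end{proof}

\subsection{Half-lines}

We obtain exact spectra by attaching an object that forces a lower bound
throughout the derived class.

\begin{lemma}
\label{lem:lower-bound}
Let $C$ be a finite-dimensional algebra of finite global dimension. If
$\nu X\cong X[d]$ for some nonzero $X\in\Db(C)$, then every element of
$\GSpec(C)$ is at least $d$.
\end{lemma}

\begin{proof}
For a tilting object $T$, the number $h(X,T)$ is an integer, and
Lemma~\ref{lem:h} gives
\[
 h(X,T)+d=h(\nu X,T)\leq h(\nu X,\nu T)+h(\nu T,T)=h(X,T)+\gldim\End(T).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half-lines}]
Let $N=N_d$ be the Nakayama algebra of Section~\ref{sec:cyclic}. Write
$Q_i=e_iN$, let $X$ be the simple module at $0$, and let $I$ be its injective
envelope. The modules $Q_1,\ldots,Q_{d-1}$ are injective, with socles different
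from $X$. There are exact sequences
\begin{gather*}
 0\to Q_0\to Q_1\to\cdots\to Q_{d-1}\to Q_0\to X\to0,\\
 0\to Q_0\to Q_1\to\cdots\to Q_{d-1}\to Q_1\to I\to0.
\end{gather*}
The first is a minimal projective resolution, and all other simple modules occur
among its syzygies. Thus $\gldim N=d$. The second is an injective resolution of
$Q_0$. Hence $\RHom(X,Q_0)\cong k[-d]$, while $\RHom(X,Q_i)=0$ for $i\neq0$.

Choose $q$ with $\ell(q)=\infty$, and put $B=\Gamma_q\times N$. Let $P$ be the
projective $\Gamma_q$-module of Section~\ref{sec:cyclic}, and form the one-point
extension
\[
 C_d=\begin{pmatrix}k&P\oplus Q_1\\0&B\end{pmatrix}.
\]
This algebra is connected. Projective $B$-modules remain projective over $C_d$,
and the additional indecomposable projective $Q$ has radical $P\oplus Q_1$. In
particular, $C_d$ has finite global dimension. For $Y\in\Db(B)$ we have
\begin{equation}
\label{eq:extension}
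 \RHom_{C_d}(Q,Y)=0,\qquad \RHom_{C_d}(Y,Q)\cong\RHom_B(Y,P\oplus Q_1).
\end{equation}
It follows that $\RHom_{C_d}(X,C_d)\cong\RHom_N(X,Q_0)\cong k[-d]$. Hence
$\nu X\cong X[d]$ over $C_d$, and Lemma~\ref{lem:lower-bound} excludes all
values less than $d$.

Now let $d'\geq d$. The proof of Theorem~\ref{thm:main} provides a tilting
complex $T$ over $\Gamma_q$ which has $P$ as a summand and satisfies
$\gldim\End(T)=d'$. By \eqref{eq:extension}, $T\oplus N\oplus Q$ is a tilting
complex over $C_d$; compare \cite{BarotLenzing}. Its endomorphism algebra is a
one-point extension of $\End(T)\times N$ by a projective module. Its global
dimension is therefore $\max\{d',d,1\}=d'$.
\end{proof}

\subsection{Generation times}

For an object $H$ of a triangulated category, let $\langle H\rangle_1$ consist
of the summands of finite sums of shifts of $H$. Let $\langle H\rangle_{t+1}$
consist of the summands of extensions of objects of $\langle H\rangle_t$ and
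$\langle H\rangle_1$. The \emph{generation time} of $H$ is the least $t$ such
that $\langle H\rangle_{t+1}$ is the whole category.

\begin{proof}[Proof of Corollary~\ref{cor:Orlov}]
Orlov proved that if a finite-dimensional algebra has finite global dimension
and separable semisimple quotient, then its derived category is an admissible
subcategory of $\Db(\coh V)$ for some smooth projective scheme $V$
\cite[Section~5]{OrlovGluing}. Apply this to $\Gamma_q$ with $\ell(q)=\infty$.
Let $\pi\colon\Db(\coh V)\to\Db(\Gamma_q)$ be right adjoint to the inclusion.
The category $\Db(\coh V)$ has a strong generator \cite[Theorem~3.1.4]{BV}, so
each of its generators has finite generation time. Projecting one of them to
$\ker\pi$ gives a generator $H$ of $\ker\pi$.

Let $d\geq7$, and choose a tilting object $T\in\Db(\Gamma_q)$ such that
$B=\End(T)$ has global dimension $d$. Then $T\oplus H$ generates $\Db(\coh V)$.
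If $t$ is its generation time, applying $\pi$ gives
$\langle B\rangle_{t+1}=\Db(B)$.

Choose $B$-modules $X,Y$ and a nonzero class in $\Ext^d_B(X,Y)$. This class is a
composite of $d$ morphisms that vanish on cohomology. By the ghost lemma
\cite[Lemma~4.11]{Rouquier}, it annihilates every morphism to $X$ from an
object of $\langle B\rangle_d$. Hence $X\notin\langle B\rangle_d$, and
$t\geq d$. Since $d$ is arbitrary, the dimension spectrum is unbounded.
\end{proof}

\end{document}
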